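\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\hG}{\widehat\Gamma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\BIG}{Big}
\begin{document}
\title[Hierarchically hyperbolic mapping tori]{Characterizing hierarchically hyperbolic mapping tori of hyperbolic groups}
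\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the mapping torus of an automorphism of an arbitrary hyperbolic group, possibly with torsion, is a hierarchically hyperbolic group. This happens exactly when no $\Z^2$ subgroup contains three pairwise independent elements whose centralizers contain nonabelian free groups. It is also equivalent to being quasi-isometric to a finite-dimensional CAT(0) cube complex, and to the existence of a continuous median on some asymptotic cone. This extends the theorem of Bongiovanni, Ghosh, G\"ultepe and Hagen on free by cyclic groups, and answers their question about asymptotic cones. The hierarchical structure can be taken colorable when the fibre is virtually torsion-free, but not in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a hyperbolic group, let $\phi\in\Aut(G)$, and let
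\[\Gamma=G\rtimes_\phi\Z=\langle G,t\mid tgt^{-1}=\phi(g)\text{ for }g\in G\rangle\]
be the \emph{mapping torus} of $\phi$, with \emph{fibre} $G$. We ask when $\Gamma$ is a hierarchically hyperbolic group (HHG) in the sense of Behrstock, Hagen and Sisto \cite{BHS19}.

Two kinds of fibre are well understood. If $G$ is a surface group, then $\Gamma$ is a $3$--manifold group, and the question is settled in \cite{HRSS}. If $G$ is free, Munro and Petyt showed that $\Gamma$ may contain a \emph{richly branching flat}, which rules out even a coarse median \cite{MP}. Bongiovanni, Ghosh, G\"ultepe and Hagen then proved that this is the only obstruction, and expressed it algebraically \cite{BGGH}. For general torsion-free fibres, Dahmani and Krishna proved that $\Gamma$ is hyperbolic relative to mapping tori of polynomial growth \cite{DK}, and JSJ theory is used to split $\Gamma$ in \cite{AGH,Mar}. Torsion cannot be avoided by passing to finite index: hyperbolic groups need not be residually finite \cite{OAI}, and so need not be virtually torsion-free \cite{KW}.

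We give the answer for all hyperbolic fibres. Call $\Gamma$ \emph{unbranched} if no subgroup isomorphic to $\Z^2$ contains three pairwise independent elements, each of which centralizes a nonabelian free subgroup of $\Gamma$. For free $G$ this is the condition of \cite{BGGH}.

\begin{thmi}\label{thm:main}
Let $G$ be any hyperbolic group, let $\phi\in\Aut(G)$, and let $\Gamma=G\rtimes_\phi\Z$. The following are equivalent.
\begin{enumerate}[(I)]
\item $\Gamma$ is unbranched.
\item $\Gamma$ is a hierarchically hyperbolic group.
\item $\Gamma$ is quasi-isometric to a finite-dimensional CAT(0) cube complex.
\item $\Gamma$ admits a coarse median.
\item Some asymptotic cone of $\Gamma$ admits a continuous median.
\item $\Gamma$ contains no quasi-isometrically embedded $2$--dimensional richly branching flat.
\end{enumerate}
When they hold, $\Gamma$ has a quasimedian quasi-isometric embedding in a product of two hyperbolic spaces.
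\end{thmi}

Condition (V) is new even for free fibres. Question 1.3 of \cite{BGGH} asks for a proof that no asymptotic cone of a branched free by cyclic group is bilipschitz to a median metric space. By Theorem \ref{thm:main}, no such cone is even homeomorphic to one.

The main theorem of \cite{BGGH} also asserts colorability. This part has a limit.

\begin{thmi}\label{thm:color}
If $G$ is virtually torsion-free, the conditions of Theorem \ref{thm:main} hold if and only if $\Gamma$ is a colorable HHG. On the other hand, there is an unbranched mapping torus of a hyperbolic group in which no subgroup of finite index is a colorable HHG.
\end{thmi}

The first non-colorable HHGs are due to Hagen \cite{Hag}. Our example takes as input the recent preprint \cite{OAI}, which is used in no other proof.

\begin{proof}[Sketch of proof of Theorem \ref{thm:main}]
If $\Gamma$ is branched, we build a richly branching flat and show that it is undistorted using Mitra's fibrewise retraction \cite{Mit}. We then prove that compact subsets of the asymptotic cones of \emph{any} mapping torus have dimension at most $2$, and that in such a space a continuous median is incompatible with branching in three directions. The idea that branching obstructs medians is due to Haettel \cite{Hae} and Munro--Petyt \cite{MP}. Our covering of discs by median squares is a relative of results in \cite{Bow18,BBS}.

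For the converse, we build every mapping torus from virtually abelian groups using relative hyperbolicity, finite index overgroups, and one kind of splitting. The inputs are JSJ theory, trees of cylinders \cite{GL11}, and the theorem of Dahmani and Li \cite{DL}. These operations preserve the hyperbolicity of a cone-off of $\Gamma$ and the existence of certain retractions. (For free fibres, compare \cite{KP}.) From these two properties we verify the HHG axioms directly. The structure has the shape of Mangioni's short HHGs \cite{Man}; it uses quasimorphisms as in \cite{HRSS}, and projections in the spirit of \cite{BHMS}. The results of \cite{BGGH} are not used.
\end{proof}

\begin{cori}
An unbranched mapping torus of a hyperbolic group acts properly and coboundedly on an injective metric space, and is semihyperbolic. If two mapping tori of hyperbolic groups have a pair of homeomorphic asymptotic cones, then both are unbranched or neither is.
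\end{cori}

\begin{proof}
Combine (II) with \cite{HHP} for the first claim. For the second, (IV) gives a continuous median on every asymptotic cone, and (V) is topological.
\end{proof}

\subsection{Further questions}
Unbranched mapping tori need not be CAT(0), even for free fibres \cite{Del}. We do not address the following.

\begin{question}
Which branched mapping tori are semihyperbolic? What replaces Theorem \ref{thm:main} for toral relatively hyperbolic fibres, or for extensions of hyperbolic groups by $\Z^k$?
\end{question}

\subsection{Plan of the paper}
Sections \ref{sec:prelim} and \ref{sec:unbranched} contain background and elementary algebra, and Section \ref{sec:decompose} decomposes mapping tori. The obstruction is in Section \ref{sec:obstruction} and the construction is in Sections \ref{sec:hhg} and \ref{sec:cubes}. Section \ref{sec:proofs} assembles the proofs, and Section \ref{sec:examples} gives examples.

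\section{Preliminaries}\label{sec:prelim}

\subsection{Mapping tori and relative hyperbolicity}
From now on a \emph{mapping torus} is a group $\Gamma$ with a nontrivial homomorphism $\chi\colon\Gamma\to\Z$ whose kernel $G$ is hyperbolic. Subgroups carry the restriction of $\chi$. To \emph{pass to a power} is to replace $\Gamma$ by $\chi^{-1}(m\Z)$ for some $m\ge1$.

If $\Gamma$ acts on a tree, $\Gamma_x$ and $G_x$ denote the stabilizers of a vertex or edge $x$. If $G$ acts cocompactly with finite or two-ended edge stabilizers, then each $G_x$ is quasiconvex \cite[Prop.~1.2]{Bow98} and each $\Gamma_x$ is a mapping torus. A group may be hyperbolic relative to itself or to the empty collection. Set-valued maps with uniformly bounded values are treated as maps.

\begin{thm}[{\cite[Thm.~1.4]{BW}}]\label{thm:BW}
Let a group $\Gamma$ act cocompactly on a tree $T$. Suppose that the vertex groups are (equivariantly) relatively hyperbolic, and that each edge group is infinite and parabolic in both of its vertex groups. Form the forest whose vertices are the pairs $(x,P)$, with $P$ maximal parabolic in $\Gamma_x$, in which each edge $e$ of $T$ joins the pairs at its two ends that contain $\Gamma_e$. Then $\Gamma$ is hyperbolic relative to the stabilizers of the components of this forest.
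\end{thm}

A proper free factor system of a group $K$ is \emph{sporadic} if it comes from a decomposition $A_1*A_2$ or $A_1*\Z$.

\begin{thm}[{\cite[Cor.~2.3]{DL}, \cite[Thm.~3.2, Prop.~3.4]{AGH}}]\label{thm:DL}
Let $\cA$ be a non-sporadic proper free factor system of a finitely generated group $K$. Suppose that $\psi\in\Aut(K)$ preserves $\cA$ and that no power of $\psi$ preserves a larger proper free factor system. Then, for some $m\ge1$, the group $K\rtimes_{\psi^m}\Z$ is hyperbolic relative to the normalizers of the factors in $\cA$ and of finitely many infinite cyclic subgroups of $K$.
\end{thm}

\subsection{Medians}
In a median algebra $(M,\mu)$, put $[a,b]=\mu(a,b,M)$. A \emph{$k$--cube} is a subalgebra isomorphic to $\{0,1\}^k$, and the \emph{rank} is the largest such $k$. We use the following standard facts \cite{Bow}.
\begin{enumerate}[(M1)]
\item A finite set generates a finite subalgebra. This is the vertex set of a CAT(0) cube complex of dimension at most the rank, whose combinatorial geodesics from $a$ to $b$ stay in $[a,b]$.
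\item If $a$ is a corner of a $k$--cube and $b_1,\dots,b_k$ are the adjacent corners, then $x\mapsto(\mu(a,b_i,x))_i$ is an isomorphism from the convex hull of the cube to $\prod_i[a,b_i]$. Its inverse is given by iterated medians. An interval containing no $2$--cube is linearly ordered.
\item In rank at most $2$, the subalgebra generated by $A$ is obtained by taking medians at most four times, and the convex hull of $A$ is $J(J(A))$, where $J(A)=\mu(A,A,M)$ \cite[Props.~8.2.3, 8.2.4]{Bow}.
\end{enumerate}
A coarse median induces a continuous median on every asymptotic cone \cite{Bow13}. A \emph{$2$--RBF} ($2$--dimensional richly branching flat) is a Euclidean plane with half-planes attached along a coarsely dense family of parallel lines in each of three distinct directions \cite{MP}.

\subsection{Hierarchical hyperbolicity}
We use the axioms of \cite[Defn.~1.1]{BHS19}; they are recalled, with the definition of an HHG, in \cite[\S2.3]{BGGH}. Every HHG is coarse median \cite[Thm.~7.3]{BHS19}. An HHG is \emph{colorable} if its domains can be partitioned into finitely many pairwise transverse families that are permuted by the group \cite{DMS}.

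\section{Unbranched mapping tori}\label{sec:unbranched}

\begin{defn}
A \emph{direction} is a commensurability class of infinite cyclic subgroups of $\Gamma$ not contained in $G$. A \emph{flat} is a commensurability class of subgroups isomorphic to $\Z^2$. A direction or flat \emph{lies in} a subgroup if some representative does, and a direction lies in a flat if it lies in a representative. Let $B_v$ be the stabilizer of the direction $v$ under conjugation. We call $v$ \emph{singular} if $B_v$ contains a nonabelian free group, and \emph{isolated} if $B_v$ is two-ended. We write $u\sim v$ if $u,v$ are distinct and lie in a common flat.
\end{defn}

If $\langle z\rangle$ represents $v$ and $gz^mg^{-1}=z^n$, then applying $\chi$ gives $m=n$. So $B_v$ is the increasing union of the centralizers of the elements $z^{n!}$.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item The stabilizer of a flat is virtually $\Z^2$ and has two-ended fibre.
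\item For $u\ne v$, the group $B_u\cap B_v\cap G$ is infinite if and only if $u\sim v$. In that case $B_u\cap B_v$ has finite index in the stabilizer of the common flat.
\item If $v$ is neither singular nor isolated, then it lies in exactly one flat, and $B_v$ is virtually $\Z^2$.
\item If $B_v$ is finitely generated, then it is the centralizer of a representative $\langle z\rangle$, the subgroup $B_v\cap G$ is quasiconvex in $G$, and $B_v/\langle z\rangle$ is hyperbolic.
\item If $B_u,B_v$ are finitely generated, then $\{w\in\Gamma u: w\sim v\}$ is a finite union of $B_v$--orbits.
\end{enumerate}
\end{lem}

\begin{proof}
If $a\in G$ has infinite order, then the commensurator of $\langle a\rangle$ in $\Gamma$ has two-ended fibre, so it is two-ended or virtually $\Z^2$. Every $\Z^2$ subgroup meets $G$ in such an $\langle a\rangle$, which gives (1). If $a\in B_u\cap B_v$, then $u$ and $v$ lie in this commensurator, so $u\sim v$. Conversely, two directions in a flat span it, which gives the rest of (2). Item (3) holds because $B_v\cap G$ is finite, two-ended, or contains a nonabelian free group.

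For (4), fixed subgroups of automorphisms of hyperbolic groups are quasiconvex \cite{Neu}, and $B_v\cap G$ embeds with finite index in $B_v/\langle z\rangle$. For (5), the orbit $\Gamma u$ is a finite union of $G$--orbits, and for quasiconvex $L,L'\le G$ only finitely many double cosets $LgL'$ have $L\cap gL'g^{-1}$ infinite (see \cite{GMRS}).
\end{proof}

The proof shows that infinite order elements of $G$ have virtually abelian centralizers. Hence \emph{$\Gamma$ is unbranched if and only if no flat contains three singular directions.} For free $G$, the blocks of \cite{BGGH} are, up to commensurability, the groups $B_v$ with $v$ singular, so by (2) the two definitions agree.

\section{Decomposing mapping tori of hyperbolic groups}\label{sec:decompose}

\begin{defn}[Directional splitting]
A \emph{directional splitting} of $\Gamma$ is a cocompact action on a bipartite tree, preserving two classes of vertices called \emph{pieces} and \emph{direction vertices}, such that:
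\begin{enumerate}[(D1)]
\item for each piece $p$, the group $\Gamma_p$ is a mapping torus and $G_p$ is quasiconvex in $G$;
\item the direction vertices form an invariant set of directions of $\Gamma$, and their stabilizers $B_v$ are finitely generated;
\item a direction vertex $v$ lies in $\Gamma_p$ for each adjacent piece $p$, and $G_p\cap G_{p'}$ is finite for distinct pieces $p,p'$ adjacent to $v$.
\end{enumerate}
\end{defn}

\begin{prop}[One-ended fibres]\label{prop:one}
If $G$ is one-ended, then $\Gamma$ has a directional splitting in which every $\Gamma_p$ is hyperbolic relative to virtually $\Z^2$ subgroups.
\end{prop}

\begin{proof}
We use the canonical JSJ tree $T$ of $G$ \cite{Bow98}, in the form given in \cite[\S\S3.3, 4.1]{GL15}. It is $\Aut(G)$--invariant, so $\Gamma$ acts on it. The groups $G_e$ are two-ended. Each edge joins an \emph{elementary} vertex, whose group $G_x$ is two-ended, to a non-elementary one, and
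\begin{equation}\label{eq:cyl}
\text{distinct edges at a non-elementary vertex have non-commensurable groups }G_e.
\end{equation}
A non-elementary vertex $x$ is rigid or quadratically hanging. If it is rigid, then $\Gamma_x$ has finite image in $\Out(G_x)$. Otherwise $G_x$ is, modulo its maximal finite normal subgroup, the fundamental group of a compact hyperbolic $2$--orbifold, and the incident edge groups correspond, up to finite index, to the boundary subgroups.

In the second case, take a characteristic finite cover $\Sigma$ of the orbifold that is an orientable surface. The image of $\Gamma_x$ in the extended mapping class group of $\Sigma$ is virtually cyclic, and preserves its canonical reduction system. Refine $T$ at $x$ by the tree dual to the lifts of these curves, inserting an elementary vertex for each lift. Property \eqref{eq:cyl} persists. By the Nielsen--Thurston classification and Thurston's hyperbolization theorem, each non-elementary vertex $y$ is now of one of two kinds. Either it is \emph{periodic}: $\Gamma_y$ has a central element outside $G$, whose direction $v(y)$ is unique by Lemma \ref{lem:basic}(2). Or it is \emph{pseudo-Anosov}: $\Gamma_y$ is hyperbolic relative to virtually $\Z^2$ subgroups.

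Define the pieces to be the components left after deleting the periodic vertices and the open edges at them. Collapsing the pieces shows (D1). Apply Theorem \ref{thm:BW} to the action of $\Gamma_p$ on $p$, with each elementary vertex group hyperbolic relative to itself. By \eqref{eq:cyl}, each component of the resulting forest is a point or a star about an elementary vertex. So $\Gamma_p$ is hyperbolic relative to virtually $\Z^2$ subgroups.

For a direction $v$, let $Y_v$ be the union of the stars of the periodic vertices $y$ with $v(y)=v$. This is connected. Indeed, a representative of $v$ fixes the path between two such vertices. At a non-elementary vertex $x$ inside this path, it normalizes two non-commensurable edge groups, so $B_v\cap G_x$ is non-elementary. Thus $x$ is periodic and $v(x)=v$.

The nonempty $Y_v$ and the pieces are subtrees that cover $T$ and share no edges, and distinct $Y_v$ meet only inside pieces. Joining $v$ to each piece that meets $Y_v$ therefore defines a tree. The group $B_v$ acts cocompactly on $Y_v$ with finitely generated vertex stabilizers, giving (D2). A central element of $\Gamma_y$ fixes every edge at $y$, by \eqref{eq:cyl}, and the path between two pieces passes through a periodic vertex. So (D3) holds.
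\end{proof}

A \emph{factor} of $G$ is a vertex stabilizer for a cocompact action on a tree with finite edge stabilizers and no global fixed point. By accessibility \cite{Lin}, there is no infinite sequence starting at $G$ in which each term is a factor of the previous one.

\begin{prop}[Infinitely many ends]\label{prop:inf}
If $G$ has infinitely many ends, then after passing to a power one of the following holds.
\begin{enumerate}[(a)]
\item $\Gamma$ acts on a tree on which $G$ acts cocompactly, with finite edge stabilizers and no global fixed point.
\item $\Gamma$ is hyperbolic relative to mapping tori whose fibres are two-ended or are factors of $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n$ be the least order of a finite subgroup over which $G$ splits. By accessibility, there is a nontrivial minimal $G$--tree $T$ whose edge stabilizers have order $n$ and whose vertex stabilizers do not split over subgroups of order at most $n$. Its collection of elliptic subgroups is $\Aut(G)$--invariant.

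A \emph{cylinder} is the union of all edges with a given stabilizer. The tree of cylinders $T_c$ has a vertex for each cylinder and for each vertex of $T$ lying in several cylinders, with edges given by inclusion. It is minimal and depends only on the elliptic subgroups of $T$ \cite{GL11}, so $\Gamma$ acts on it. If some edge of $T_c$ has finite stabilizer in $G$, then collapsing the edges outside its $\Gamma$--orbit gives (a). Assume that there is no such edge.

Let $Y$ be a cylinder, with edge group $F$. Then $\Gamma_Y=N_\Gamma(F)$, and the finitely generated group $K=N_G(F)/F$ acts cocompactly on $Y$ with trivial edge stabilizers. By our assumption, every vertex of $Y$ that lies in another cylinder has infinite stabilizer in $K$. If $K$ fixed a vertex of $Y$, then $Y$ would be bounded, and a vertex of $Y$ farthest from the fixed one would be a leaf of $T$. This contradicts minimality.

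So the nontrivial vertex stabilizers of $Y$ form a proper free factor system of $K$. It is $\Gamma_Y$--invariant, since its members are the maximal nontrivial subgroups whose preimages are elliptic in $T$. Enlarge it to a proper free factor system $\cA$ that is maximal among those invariant under a power, and pass to that power. For each edge $e$ of $T_c$ at $Y$, the nontrivial group $G_e/F$ lies in a unique conjugate of a factor in $\cA$, and $\Gamma_e$ normalizes this conjugate.

If $\cA$ is sporadic, then $\Gamma_Y$ acts on the Bass--Serre tree of the corresponding one-edge splitting of $K$ (see \cite[\S3.1]{AGH}), and the groups $\Gamma_e$ are elliptic. Refine $T_c$ along the orbit of $Y$ by this tree and collapse the old edges. This gives (a).

Otherwise, after passing to a further power, Theorem \ref{thm:DL} gives a relatively hyperbolic structure on $\Gamma_Y$ in which the groups $\Gamma_e$ are parabolic. Regard the vertex groups outside the orbit of $Y$ as hyperbolic relative to themselves, and apply Theorem \ref{thm:BW}. The peripheral subgroups that come from the cyclic subgroups in Theorem \ref{thm:DL} have two-ended fibre. To identify the other fibres, refine the $G$--tree $T_c$ at each translate of $Y$ by a free splitting whose nontrivial vertex groups are the conjugates of the factors in $\cA$, and collapse the old edges. The remaining components of the forest in Theorem \ref{thm:BW} become distinct vertices of this tree, so their stabilizers in $G$ are factors. This gives (b).
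\end{proof}

\begin{lem}\label{lem:cyclic}
In case (a), suppose that $B_v\cap\Gamma_x$ is finitely generated for every vertex $x$ and every direction $v$ lying in $\Gamma_x$. Then $\Gamma$ has a directional splitting whose pieces are the vertices $x$.
\end{lem}

\begin{proof}
Each $\Gamma_e$ is two-ended and so determines a direction. The edges with direction $v$ form a subtree $Y_v$, since a representative of $v$ that fixes two edges fixes the path between them. Join $v$ to each vertex of $Y_v$. The result is a tree satisfying (D1) and (D3). Since $B_v$ acts cocompactly on $Y_v$ with finitely generated vertex stabilizers, (D2) holds.
\end{proof}

\section{Unbranching from continuous medians}\label{sec:obstruction}

This section does not use Section \ref{sec:decompose}. Normalize $\chi$ to be onto, choose $t$ with $\chi(t)=1$, and generate $\Gamma$ by $t$ and generators of $G$. Each \emph{level} $Gt^h$ spans a copy of the Cayley graph of $G$. Right multiplication by $t^{\pm1}$ is a uniformly bilipschitz map from each level to an adjacent one.

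\begin{lem}\label{lem:rbf}
If $\Gamma$ is not unbranched, then it contains a quasi-isometrically embedded $2$--RBF.
\end{lem}

\begin{proof}
After passing to a power, we may assume that three singular directions in one flat are represented by $z_i=a^{k_i}t$. Here $a\in G$ has infinite order and commutes with $t$, and $k_1,k_2,k_3$ are distinct. We may also assume that $z_i$ commutes with an infinite order element $f_i\in G$ having no power in common with $a$.

The rays $\{a^nf_i^k\}_{k\geq0}$, for $n\in\Z$ and $i\le 3$, have distinct endpoints in $\partial G$. Indeed, otherwise some $a^nf_ia^{-n}$ and $f_j$ have a common power $f$. If $i=j$, this forces $n=0$. If $i\ne j$, then $f$ commutes with $z_iz_j^{-1}=a^{k_i-k_j}$, which is impossible.

Let $\mathcal T$ be the comb consisting of the line $\langle a\rangle$ and these rays. Then $\mathcal T\to G$ is a quasi-isometric embedding. To see this, note that the rays have uniformly bounded projections to $\langle a\rangle$, so two rays with distant basepoints are joined along $\langle a\rangle$ into a uniform quasigeodesic. Up to translation there are only finitely many other pairs of rays, and these have distinct endpoints.

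Let $\mathcal R$ be the plane $\langle a,t\rangle$ with a half-plane grid $\{(h,k):h\in\Z,\ k\ge0\}$ attached along each line $a^n\langle z_i\rangle$. It is quasi-isometric to a $2$--RBF. Define a Lipschitz map $\iota\colon\mathcal R\to\Gamma$ extending the inclusion of the plane by
\[(h,k)\longmapsto a^nz_i^hf_i^k=t^ha^{n+k_ih}f_i^k.\]
The part $\mathcal R_h$ of $\mathcal R$ at height $h$ is a copy of $\mathcal T$, and is mapped onto $t^h\mathcal T$.

Define $r\colon\Gamma\to\mathcal R$ by nearest-point projection of each level $Gt^h$ to $\iota(\mathcal R_h)$. This is uniformly coarsely Lipschitz on each level. Each $x\in\mathcal R_h$ has a neighbor $x'\in\mathcal R_{h+1}$, and $\iota(x)t$ is uniformly close to $\iota(x')$; the same holds with $h-1$ and $t^{-1}$. Quasi-isometries of hyperbolic spaces coarsely commute with projections to quasiconvex sets, so $r(g)$ and $r(gt)$ are uniformly close in $\mathcal R$. Thus $r$ is a coarsely Lipschitz coarse left inverse of $\iota$.
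\end{proof}

\begin{lem}\label{lem:dim}
Compact subsets of asymptotic cones of $\Gamma$ have topological dimension at most $2$.
\end{lem}

\begin{proof}
We first claim that there is $K$ with the following property. If $m$ lies on a geodesic of $G$ from $x$ to $y$, then every path $p_0,\dots,p_\ell$ in $\Gamma$ from $x$ to $y$, with $\ell\geq1$, has a vertex with
\begin{equation}\label{eq:cross}
d(p_j,m)\le K\bigl(|\chi(p_j)|+\log\ell+1\bigr).
\end{equation}
Put $g_j=p_jt^{-\chi(p_j)}\in G$. By thinness of triangles and bisection, $m$ is within $O(\log\ell+1)$ of a point $m'$ on a geodesic of $G$ from some $g_j$ to $g_{j+1}$. Let $h=\chi(p_j)$. If $\chi(p_{j+1})\neq h$, then $m'=g_j$, which is at distance $|h|$ from $p_j$. Otherwise, apply the Morse lemma $|h|$ times, moving one level each time. This shows that $m'$ is within $O(|h|)$ of a geodesic of $Gt^h$ from $g_jt^h=p_j$ to $g_{j+1}t^h=p_{j+1}$, which is a single edge. The claim follows.

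On an asymptotic cone, $\chi$ induces a Lipschitz map to $\R$. Let $Z$ be a fibre of this map. After translating, all points of $Z$ are represented by sequences in $G$. Let $x=(x_n)$ and $y=(y_n)$ be distinct points of $Z$. Choose $m_n$ on a geodesic of $G$ from $x_n$ to $y_n$ with $d(x_n,m_n)=\lfloor d(x_n,y_n)/2\rfloor$, where $d$ is the metric of $\Gamma$. Then $m=(m_n)\in Z-\{x,y\}$.

Consider the equivalence relation on $Z-\{m\}$ generated by the pairs $p,p'$ with
\[(K+1)\,d(p,p')<\min\{d(p,m),d(p',m)\}.\]
Its classes are open. Suppose a finite chain of such pairs joins $x$ to $y$. Join representatives of consecutive points by geodesics of $\Gamma$. On each of these, $|\chi|$ is at most the length of the geodesic. Applying \eqref{eq:cross} and taking the limit gives consecutive points with $d(p,m)\le(K+1)d(p,p')$, a contradiction. So $m$ separates $x$ from $y$ in $Z$.

It follows that in a compact subset of $Z$, every point has arbitrarily small neighborhoods with finite boundary, so the dimension is at most $1$. Hurewicz's theorem on maps that lower dimension \cite[Ch.~VI]{HW} completes the proof.
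\end{proof}

Now let $M$ be an asymptotic cone of $\Gamma$ with a continuous median $\mu$. Applying $\mu(a,b,\cdot)$ to paths shows that convex subsets of a path-connected subalgebra are path-connected. A path-connected subalgebra has trivial homotopy groups, by an argument of Taylor \cite{Tay}: $\mu$ induces a homomorphism $\pi_n^3\to\pi_n$ that is trivial on each factor and is the identity on the diagonal.

By (M2) and Lemma \ref{lem:dim}, $M$ has rank at most $2$. So a side $[a,b]$ of a $2$--cube is linearly ordered. Every path in it from $a$ to $b$ passes through all of its points, so it is an arc. The convex hull of a $2$--cube is therefore isomorphic, as a topological median algebra, to $[0,1]^2$. We call it a \emph{square}.

\begin{lem}\label{lem:squares}
If $D\subset M$ is an embedded closed disc, then every compact subset of its interior is covered by finitely many squares.
\end{lem}

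\begin{proof}
Let $O$ be an open subset of $D$ whose closure misses $\partial D$; we cover $O$. By (M3), the subalgebra $K$ generated by $D$ is compact and path-connected. By (M3) and uniform continuity of $\mu$ on $K^3$, small subsets of $K$ have small convex hulls in $K$. Cut $\partial D$ at points $x_j$ into arcs whose convex hulls $C_j$ in $K$ miss $\overline O$.

Let $\Sigma$ be the square complex that (M1) associates to the points $x_j$. Map it to $M$, sending each edge $ab$ to an arc in $[a,b]\cap K$ and each $2$--cell into the square spanned by its corners. The image lies in a finite union $Z$ of arcs and squares. Joining consecutive $x_j$ by geodesics in $\Sigma$ gives a loop that is null-homotopic in $Z$. Since each $C_j$ is simply connected, this loop is homotopic to $\partial D$ in $\bigcup C_j$.

So there is a map $f\colon S^2\to M$ that parametrizes $D$ on one hemisphere and sends the other onto a compact set $Z'\subset Z\cup\bigcup C_j$. Since $\pi_2(M)=0$, it extends to a map of the $3$--ball, with compact image $K'$.

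Suppose that $O\not\subset Z$, and choose a closed disc $D_0\subset O-Z$. Collapsing everything outside the interior of $D_0$ defines a map $g\colon D\cup Z'\to S^2$ such that $gf$ has degree $\pm1$. Since $\dim K'\le2$, the map $g$ extends to $K'$ \cite[Ch.~VI]{HW}. Then $gf$ extends to the ball, a contradiction. So $O\subset Z$. The arcs are nowhere dense in $O$ and the squares are closed, so the squares cover $O$.
\end{proof}

\begin{prop}\label{prop:nomedian}
If $\Gamma$ contains a quasi-isometrically embedded $2$--RBF, then no asymptotic cone of $\Gamma$ admits a continuous median.
\end{prop}

\begin{proof}
Suppose that a cone $M$ has one. It contains an embedded plane $P$ with three families of parallel lines, such that along each of these lines there is an embedded half-plane meeting $P$ only in that line. By Lemma \ref{lem:squares} and invariance of domain, some nonempty open set $O\subset P$ is also an open subset of the interior of a square $Q$. So it makes sense to call an arc in $O$ horizontal or vertical.

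Let $L\subset O$ be a segment of one of the lines, with half-plane $F$. We claim that $L$ has a horizontal or vertical subsegment. The segment $L$ lies in the interior of a disc, half of which is in $F$ and half in $P$. Cover a neighborhood of $L$ in this disc by finitely many squares. For one of them, say $Q'$, the closure of $Q'\cap(F-P)$ contains a subsegment $L'$ of $L$.

Now $L'$ lies in $Q\cap Q'$. This set is compact and convex, so it is a possibly degenerate coordinate rectangle in $Q$. If $p\in L'$ were an interior point of this rectangle, then by invariance of domain $O\cap Q'$ would be a neighborhood of $p$ in $Q'$. This is impossible, since $p$ is a limit of points of $Q'-P$. So $L'$ lies in the boundary of the rectangle, and the claim follows.

Fix one of the three families, and a parallelogram $I\times J\subset O$ in which its lines are the sets $\{s\}\times J$. For a rational subinterval $J'\subset J$, the set of $s$ for which $\{s\}\times J'$ is horizontal is closed, and likewise for vertical. These countably many closed sets cover $I$. By Baire's theorem, there is a nonempty open set on which the whole family is horizontal, or the whole family is vertical.

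Repeat this inside that open set for the second family, and then for the third. On the final open set, two families have the same type. One coordinate of $Q$ is then constant along two transverse foliations, and so is constant on an open subset of $Q$. This is absurd.
\end{proof}

\section{Hierarchical structures for unbranched mapping tori}\label{sec:hhg}

\subsection{Systems of directions}
Suppose that all the groups $B_v$ are finitely generated. A set $\cD$ of directions is \emph{admissible} if it is a finite union of orbits, contains every singular direction, and contains exactly one or two directions of each flat. Let $\cX$ be the graph with vertex set $\cD$ and adjacency relation $\sim$. Let $\St(v)$ consist of $v$ and its neighbors in $\cX$.

By Lemma \ref{lem:basic}(5), $\cX$ has finitely many orbits of edges. So we can choose the following, equivariantly in $v\in\cD$.
\begin{itemize}
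\item An element $z_v$ representing $v$ and central in $B_v$, such that $z_v$ and $z_w$ commute when $v,w$ are adjacent.
\item A connected subgraph $P_v$ of the Cayley graph on which $B_v$ acts cocompactly, such that $P_v\cap P_w\ne\emptyset$ when $v,w$ are adjacent.
\end{itemize}
A \emph{$v$--line} is the $\langle z_v\rangle$--orbit of a vertex of $P_v$. The hyperbolic group $H_v=B_v/\langle z_v\rangle$ acts geometrically on $\overline P_v=\langle z_v\rangle\backslash P_v$.

For a neighbor $w$ of $v$, the image $A_{v,w}$ of $P_v\cap P_w$ in $\overline P_v$ is a quasi-axis for $z_w$. An element of $B_v$ preserving the flat of $v$ and $w$ must fix $w$, by admissibility. So the image of $B_v\cap B_w$ in $H_v$ is a maximal two-ended subgroup, in which $z_w$ is central. Distinct neighbors $w$ give distinct subgroups, and $H_v$ is hyperbolic relative to them.

Let $\hG$ be the Cayley graph with an extra edge, \emph{labelled} $v$, between any two vertices of $P_v$, for each $v\in\cD$. Let $\check P_v$ be $P_v$ with an extra edge between any two vertices on a common $w$--line, for each neighbor $w$ of $v$. For such $w$, define $\kappa_{v,w}\colon P_w\to\check P_v$ by projecting to $\overline P_w$, taking nearest points on $A_{w,v}$, and taking their preimages in $P_v\cap P_w$. This map is uniformly coarsely Lipschitz. Let $\kappa_{v,v}$ be the identity.

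\begin{defn}
The admissible set $\cD$ is \emph{tame} if:
\begin{enumerate}[(A)]
\item $\cX$ is a forest;
\item $\hG$ is hyperbolic;
\item for each $v\in\cD$ there is a coarsely Lipschitz \emph{gate} $f_v\colon\Gamma\to\check P_v$ that is uniformly close to $\kappa_{v,w}$ on $P_w$ for $w\in\St(v)$, and such that the sets $f_v(P_u)$, for $u\in\cD-\St(v)$, are uniformly bounded.
\end{enumerate}
A mapping torus $\Gamma$ is \emph{good} if:
\begin{enumerate}
\item every $B_v$ is finitely generated;
\item there are finitely many orbits of singular directions, and finitely many orbits of flats containing no singular direction;
\item there is a finite union $\cI(\Gamma)$ of orbits of isolated directions such that every admissible $\cD\supseteq\cI(\Gamma)$ is tame.
\end{enumerate}
\end{defn}

Tameness is a coarse property, independent of our choices. So a mapping torus with a good subgroup of finite index is good. If $G$ is finite or two-ended, then each $P_v$ is coarsely all of $\Gamma$, and $\Gamma$ is good with $\cI(\Gamma)=\emptyset$.

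\subsection{Combination lemmas}

\begin{lem}\label{lem:relhyp}
If $\Gamma$ is hyperbolic relative to good mapping tori $\Gamma_i$, then $\Gamma$ is good.
\end{lem}

\begin{proof}
Loxodromic directions are isolated. For any other direction $v$, the group $B_v$ lies in a unique conjugate of some $\Gamma_i$, and so does the stabilizer of any flat. This gives (1) and (2).

Let $\cI(\Gamma)$ consist of the conjugates of the $\cI(\Gamma_i)$, and let $\cD\supseteq\cI(\Gamma)$ be admissible. Add to the peripheral structure the two-ended groups $B_v$, for orbit representatives of the loxodromic $v\in\cD$ \cite{Osi06}. By almost malnormality, $\cD$ restricts to an admissible, hence tame, set in each peripheral subgroup. Each component of $\cX$ lies in one conjugate of a peripheral subgroup, giving (A).

If each peripheral subgroup is given a generating set with hyperbolic Cayley graph, then these sets, together with a finite generating set of $\Gamma$, define a hyperbolic Cayley graph of $\Gamma$ \cite[\S5]{ABO}. This gives (B). The projection to a peripheral coset is a coarsely Lipschitz retraction, and sends the other peripheral cosets to uniformly bounded sets \cite{Sis}. Composing it with the gates of the peripheral subgroup gives (C).
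\end{proof}

In the next lemma a direction vertex need not belong to $\cD$. It may be a third, non-singular, direction in a flat.

\begin{lem}\label{lem:split}
If $\Gamma$ has a directional splitting $T$ in which every $\Gamma_p$ is good, then $\Gamma$ is good.
\end{lem}

\begin{proof}
By (D3), if distinct pieces $p,p'$ are adjacent to $v$, then $\Gamma_p\cap\Gamma_{p'}$ is two-ended with direction $v$. Hence:
\begin{itemize}
\item[$(*)$] if an element of infinite order fixes two pieces, then there is exactly one vertex between them, and the element represents that direction.
\end{itemize}
Torsion subgroups of $\Gamma$ lie in $G$ and have bounded order, so the action is acylindrical. In particular, flats are elliptic and loxodromic directions are isolated.

\textbf{Finiteness.} Let $u$ be an elliptic direction that is not a vertex. By $(*)$, there are two cases. Either $u$ lies in exactly one $\Gamma_p$, and $B_u\le\Gamma_p$. Or its representatives fix only one vertex $s$, a direction vertex; then $u\sim s$ and $B_u\le B_s$, so $B_u$ is virtually $\Z^2$. This gives (1), and the first half of (2). A flat with no singular direction either lies in some $\Gamma_p$, or is the unique flat containing some non-singular direction vertex. This gives the second half.

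Let $\cI(\Gamma)$ be the set of isolated directions of $\Gamma$ that are vertices of $T$ or belong to some $\cI(\Gamma_p)$. Let $\cD\supseteq\cI(\Gamma)$ be admissible.

\textbf{Adding leaves.} We arrange that every elliptic $u\in\cD$ is a vertex. For each flat spanned by a pair $u,s$ as in the second case above, attach one new piece to $s$, stabilized by the stabilizer of that flat in $B_s$. This flat lies in no other piece, so (D3) persists. Then attach each remaining elliptic $u\in\cD$ as a leaf to the unique piece in which it lies. The result is a directional splitting with good pieces, which we still call $T$.

For a piece $p$, let $\cD_p$ be the set of neighbors of $p$ that belong to $\cD$ or are isolated in $\Gamma_p$. By $(*)$, it contains every member of $\cD$ that lies in $\Gamma_p$. So it is admissible for $\Gamma_p$. It contains $\cI(\Gamma_p)$, since a member of $\cI(\Gamma_p)$ that is not a vertex is isolated in $\Gamma$. Hence $\cD_p$ is tame.

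A neighbor $u$ of $p$ outside $\cD_p$ is neither singular nor isolated in $\Gamma_p$, and is not singular in $\Gamma$. So $B_u$ and $B_u\cap\Gamma_p$ are both virtually $\Z^2$, and their flat contains a member of $\cD\cap\cD_p$.

\textbf{Property (A).} If $u,v\in\cD$ are adjacent in $\cX$, then an infinite order element of $G$ fixes both. By $(*)$ they are neighbors of a common piece. So, apart from isolated vertices, $\cX$ is assembled from subgraphs of the forests on the sets $\cD_p$, glued at vertices in the pattern of $T$. It is therefore a forest.

\textbf{Property (B).} Replace $\Gamma$ by a quasi-isometric tree of spaces over $T$. It has vertex spaces $X_p$ and $P_u$ and edge spaces $P_u^p$, on which $\Gamma_p$, $B_u$ and $B_u\cap\Gamma_p$ act geometrically. A direction vertex $u\notin\cD$ is neither isolated nor singular, so $P_u$ is a flat lying near $P_w$ for some $w\in\cD$.

Coning off the $P_u$ with $u\in\cD$ elliptic therefore gives, up to quasi-isometry, a tree of spaces whose edge spaces are uniformly bounded and whose vertex spaces are bounded or are the hyperbolic graphs $\widehat\Gamma_p$. This space is hyperbolic. The $P_u$ with $u\in\cD$ loxodromic are uniform quasigeodesics in it, since they are so in $T$. Coning them off preserves hyperbolicity \cite{KR}.

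\textbf{Property (C).} If $v\in\cD$ is loxodromic, map $\Gamma$ to $T$ and project to the axis of $v$, which is quasi-isometric to $P_v$. Vertex spaces have bounded image. By acylindricity, so do the other loxodromic $P_u$.

Now let $v\in\cD$ be a vertex. We define $f_v$ by working outward from $v$. On $P_v$ it is the identity. On $X_p$, for $p$ adjacent to $v$, it is the gate for $\cD_p$, followed by the natural map to $\check P_v$. Let $u\ne v$ be another neighbor of such a piece $p$. There are three cases.

\emph{Case 1: $u\in\cD_p$ and $u\not\sim v$.} Then $f_v(P_u^p)$ is bounded. Extend $f_v$ by a constant over $P_u$ and everything beyond it.

\emph{Case 2: $u\in\cD_p$ and $u\sim v$.} Then $u\in\cD$, and we put $f_v=\kappa_{v,u}$ on $P_u$. The groups $B_u\cap G_{p'}$, for $p'$ adjacent to $u$, are quasiconvex by (D1) and Lemma \ref{lem:basic}(4). They fall into finitely many $B_u$--orbits, and have finite pairwise intersections by (D3). So the images in $\overline P_u$ of the edge spaces at $u$ are uniformly quasiconvex, with uniformly bounded projections to each other. The axis $A_{u,v}$ lies near the image of $P_u^p$. Hence $\kappa_{v,u}$ coarsely agrees with the earlier definition on $P_u^p$, and is bounded on each other edge space at $u$. Extend by a constant beyond each of these.

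\emph{Case 3: $u\notin\cD_p$.} Then $P_u$ lies in a bounded neighborhood of $P_u^p$, so $f_v$ extends over $P_u$. Let $p'\ne p$ be adjacent to $u$. By (D3), $u$ is isolated in $\Gamma_{p'}$. So $u\in\cD_{p'}$, and its gate is a coarse retraction $X_{p'}\to P_u^{p'}$. Define $f_v$ on $X_{p'}$ by composing with this retraction. Every other edge space at $p'$ lies near $P_w^{p'}$ for some $w\in\cD_{p'}-\{u\}$, so it has bounded image. Extend by a constant beyond each of them.

All constants are uniform, by cocompactness, so $f_v$ is coarsely Lipschitz. Every neighbor of $v$ in $\cX$ occurs in Case 2, and $f_v$ is constant on $P_u$ for every other vertex $u\in\cD-\{v\}$. Finally, $f_v$ is constant over each component of the complement of the ball of radius $3$ about $v$ in $T$. A loxodromic $P_u$ crosses this ball in a uniformly bounded set, so it has bounded image.
\end{proof}

\begin{prop}\label{prop:good}
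Every mapping torus is good.
\end{prop}

\begin{proof}
We have dealt with finite and two-ended fibres. One-ended fibres are covered by Proposition \ref{prop:one} and Lemmas \ref{lem:relhyp} and \ref{lem:split}. For the rest we may assume, by induction, that every mapping torus whose fibre is a factor of $G$ is good. Apply Proposition \ref{prop:inf}. In case (a) use Lemmas \ref{lem:cyclic} and \ref{lem:split}, and in case (b) use Lemma \ref{lem:relhyp}.
\end{proof}

\subsection{The hierarchical structure}

\begin{prop}\label{prop:hhg}
If $\Gamma$ has a tame admissible set $\cD$, then $\Gamma$ is an HHG.
\end{prop}

\begin{proof}
All bounds below are uniform, since $\cX$ has finitely many orbits of vertices and edges.

\textbf{Domains.} Let $\mathfrak S=\{S\}\sqcup\{U_v\}_{v\in\cD}\sqcup\{\ell_v\}_{v\in\cD}$. Everything is nested in $S$. Declare $U_v\perp\ell_v$ and, for adjacent $v,w$, declare $\ell_v\perp\ell_w$ and $\ell_w\sqsubseteq U_v$. All other pairs of distinct domains are transverse. As $\cX$ has no triangles, the nesting and orthogonality axioms hold, with $U_v$ and $\ell_v$ serving as containers for each other.

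Let $\cC S=\hG$, with the obvious projection. Let $\cC U_v$ be $\overline P_v$ with an edge labelled $w$ between any two vertices of $A_{v,w}$. It is hyperbolic. We use two standard facts about nearest-point projections in $\overline P_v$ (see \cite{Sis}).
\begin{enumerate}[(H1)]
\item Distinct axes $A_{v,u},A_{v,w}$ have bounded projections to each other. For at least one of the two, any given point projects close to the projection of the other axis.
\item A geodesic of $\cC U_v$ with no edge labelled $w$ has bounded projection to $A_{v,w}$.
\end{enumerate}

Since $z_w$ is central in its maximal two-ended subgroup of $H_v$, that subgroup has a homomorphism to $\R$ sending $z_w$ to $\chi(z_w)$. By \cite{HO}, these homomorphisms extend simultaneously to a homogeneous quasimorphism on $H_v$. Subtract its pullback from $\chi$. We get homogeneous quasimorphisms $q_v\colon B_v\to\R$, which we choose equivariantly, with
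\[q_v(z_v)\ne0\quad\text{and}\quad q_v(z_w)=0\text{ for all neighbors $w$ of $v$}.\]
Fix a large $R$. Let $\cC\ell_v$ have the same vertices as $P_v$, with $x,y$ adjacent if $d(bx,y)\le R$ for some $b\in B_v$ with $|q_v(b)|\le R$. This is a $B_v$--graph, and $q_v$ induces a quasi-isometry from it to $\R$ \cite[Lem.~4.15]{ABO}.

There are natural Lipschitz maps from $\check P_v$ to $\cC U_v$ and $\cC\ell_v$. The composition $P_w\to\check P_v\to\cC\ell_v$ of $\kappa_{v,w}$ with the second is the projection to $A_{w,v}$, followed by a quasi-isometry.

\textbf{Projections.} For $W\in\{U_v,\ell_v\}$ write $v(W)=v$. Put $\cA(U_v)=\{v\}$ and $\cA(\ell_v)=\St(v)$, and let $P(W)=\bigcup_{u\in\cA(W)}P_u$. This set has diameter at most $3$ in $\hG$. An edge of $\hG$ is \emph{$W$--active} if its label is in $\cA(W)$.

The maps $\kappa_{v,u}$, for $u\in\cA(W)$, together define an equivariant map $\kappa_W\colon P(W)\to\cC W$. The gate $f_v$ gives a map $f_W\colon\Gamma\to\cC W$ that is close to $\kappa_W$ on $P(W)$, and that moves a bounded amount along each edge of $\hG$ that is not $W$--active. Define $\pi_W(x)$ to be the union of the sets $\kappa_W(y)$, over the points $y\in P(W)$ nearest to $x$ in $\hG$. We claim:
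\begin{itemize}
\item[$(\dagger)$] if some geodesic of $\hG$ from $x$ to $x'$ has no $W$--active edge, then $\pi_W(x)\cup\pi_W(x')$ is bounded.
\end{itemize}
Let $y,y'\in P(W)$ be nearest to $x,x'$. Then $y,x,x',y'$ are joined in order by three geodesics with no active edge. Let $\delta$ be a thinness constant for $\hG$, and consider the ball of radius $r=2\delta+10$ about $y$. On each of the three geodesics, keep the segment between its first and last points in the ball. What is left consists of at most two subpaths outside the ball. Replace each by a geodesic with the same endpoints. It stays within $2\delta$ of the subpath, so it misses $P(W)$. We get a path of length at most $10r$ from $y$ to $y'$ with no active edge. Applying $f_W$ proves $(\dagger)$.

In particular, $\pi_W$ is coarsely well defined and coarsely Lipschitz, and is bounded on $P_u$ for $u\notin\cA(W)$. It equals $\kappa_W$ on $P(W)$, so it is coarsely onto. Also, $\pi_{U_v}$ is bounded on all lines, and $\pi_{\ell_v}$ is bounded on $u$--lines for $u\ne v$.

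For distinct non-maximal $W,W'$, we have $v(W)\in\cA(W')$ exactly when $W'\perp W$ or $W'\sqsubsetneq W$. So if $W\pitchfork W'$ or $W\sqsubsetneq W'$, the set $\rho^W_{W'}=\pi_{W'}(P_{v(W)})$ is bounded. Let $\rho^S_W=\pi_W$, and let $\rho^{U_v}_{\ell_w}$ send a $v$--line to its image under $\pi_{\ell_w}$. Everything is equivariant, and $\Gamma$ acts cofinitely on $\mathfrak S$.

\textbf{Bounded geodesic image.} This is $(\dagger)$ for $S$, and (H2) for $U_v$.

\textbf{Consistency.} Let $W\pitchfork W'$ and $x\in\Gamma$. By $(\dagger)$ we may replace $x$ by a nearest point of $P(W)\cup P(W')$. By symmetry, assume that $x\in P_w$ with $w\in\cA(W)$. If $w\notin\cA(W')$, then $\pi_{W'}(x)$ is close to $\rho^W_{W'}$, because $P_w$ meets $P_{v(W)}$. Otherwise $W=\ell_v$ and $W'=\ell_u$ for distinct neighbors $v,u$ of $w$, and (H1) applies in $\overline P_w$.

For $\ell_w\sqsubsetneq U_v$, we may likewise assume that $x\in P_u$ with $u\in\St(w)$. If $u=v$, consistency follows from (H2). Otherwise $\pi_{U_v}(x)$ is close to $\rho^{\ell_w}_{U_v}$. Consistency for domains nested in $S$ is immediate. Finally, if $\ell_w\sqsubsetneq U_v$, then $\rho^{\ell_w}_W$ and $\rho^{U_v}_W$ intersect whenever both are bounded sets as defined above, since $P_v$ meets $P_w$.

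\textbf{Partial realization.} The orthogonal pairs are $\{U_v,\ell_v\}$ and $\{\ell_v,\ell_w\}$. For the first, move along a suitable $v$--line in $P_v$. For the second, apply powers of $z_v$ and $z_w$ to a point of $P_v\cap P_w$. The conditions on the other domains hold by the definition of the sets $\rho$.

\textbf{Large links.} Fix a geodesic of $\hG$ from $x$ to $y$. If $W\ne S$ and $d_W(x,y)$ is large, then by $(\dagger)$ some label $v$ of this geodesic is in $\cA(W)$. Then $W\sqsubseteq U_v$ or $W=\ell_v$. This is the axiom for $S$.

For $U_v$, take shortest paths in $\hG$ from $x,y$ to points $x',y'\in P_v$. An edge of these paths that is $\ell_w$--active, for some neighbor $w$ of $v$, is one of the last two. Its label is not $v$, and determines $w$, because $\cX$ is a forest. For these at most four exceptional $w$, the axis $A_{v,w}$ is close to $\pi_{U_v}(x)$ or $\pi_{U_v}(y)$. For all other $w$, the distance $d_{\ell_w}(x,y)$ is close to $d_{\ell_w}(x',y')$. By (H2), this is large only if $w$ labels an edge of a fixed geodesic of $\cC U_v$ between the images of $x'$ and $y'$.

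\textbf{Uniqueness.} A \emph{route} is a sequence of steps, each of which is an edge of the Cayley graph or a \emph{$v$--step}, that is, a jump along a $v$--line. We first observe:
\begin{itemize}
\item[$(\ddagger)$] if $a,b\in P_v$ and $d_{U_v}(a,b)\le n$, then $a,b$ are joined by a route whose number of steps is bounded in terms of $n$, and whose jumps are at most one $v$--step and at most one $w$--step for each neighbor $w$ of $v$ with $d_{\ell_w}(a,b)>n$.
\end{itemize}
Indeed, take a geodesic in $\cC U_v$; it uses each label at most once. If $d_{\ell_w}(a,b)\le n$, then by (H2) an edge labelled $w$ joins points at bounded distance in $\overline P_v$, and we replace it by ordinary edges. Replace every other labelled edge by a power of $z_w$ and boundedly many ordinary edges. Lift the result to $P_v$, starting at $a$, and finish with a $v$--step.

Now suppose that $d_W(x,y)\le r$ for all $W$. A geodesic of $\hG$ from $x$ to $y$ uses each label $v$ at most once, so by $(\dagger)$ the ends of that edge are close in $\cC U_v$. By $(\ddagger)$, the points $x,y$ are joined by a route with a number of steps bounded in terms of $r$.

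Suppose this route has two $v$--steps. Let $a$ be the start of the first and $b$ the end of the second. Then $d_{U_v}(a,b)$ is bounded, and so is $d_{\ell_w}(a,b)$ unless a $w$--step occurs between $a$ and $b$. By $(\ddagger)$, we can replace this part of the route so as to reduce the number of jumps, while keeping the number of steps bounded.

After boundedly many repetitions, each direction occurs at most once. The $v$--step then has bounded length, because $d_{\ell_v}(x,y)\le r$ and every other step moves $\pi_{\ell_v}$ a bounded amount. So $d(x,y)$ is bounded in terms of $r$.
\end{proof}

\section{Cube complexes and colorings}\label{sec:cubes}

Petyt proved that colorable HHGs are quasi-isometric to finite-dimensional CAT(0) cube complexes \cite[Thm.~B]{Pet}. Our structures need not be colorable, but a non-equivariant coloring of $\cX$ is enough.

\begin{prop}\label{prop:cubes}
If $\Gamma$ has a tame admissible set, then it has a quasimedian quasi-isometric embedding in a product of two hyperbolic spaces, and is quasi-isometric to a finite-dimensional CAT(0) cube complex.
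\end{prop}

\begin{proof}
Choose a proper coloring $c\colon\cD\to\{0,1\}$ of the forest $\cX$. For $i\in\{0,1\}$, the set
\[\mathfrak U_i=\{U_v:c(v)=i\}\cup\{\ell_w:c(w)\ne i\}\]
is closed under nesting. By \cite[Prop.~2.4]{BHS17}, there is a cone-off $X_i$ of $\Gamma$ that is hierarchically hyperbolic, with domains $\mathfrak S-\mathfrak U_i$ and the same projections. No two of these domains are orthogonal, so $X_i$ is hyperbolic \cite[Cor.~2.16]{BHS21}.

Every domain survives in $X_0$ or $X_1$, so by the distance formula \cite[Thm.~4.5]{BHS19} the diagonal map $\Gamma\to X_0\times X_1$ is a quasi-isometric embedding. It is quasimedian, since the coarse medians of $\Gamma$ and $X_i$ are determined by the projections, and a hyperbolic space has a unique coarse median \cite{NWZ}.

If $\cX$ has no edges, the structure is colorable and Petyt's theorem applies. So assume that it has an edge. We claim that $X_i$ has finite asymptotic dimension. The spaces $\cC W$ do \cite[Cor.~3.3]{BHS17}, and they have finitely many isometry types. The non-maximal domains of $X_i$ form two pairwise transverse families. By consistency and the distance formula, each family $\mathbf Y$, with the sets $\rho$, satisfies the projection axioms of \cite{BBF}. It therefore yields a quasi-tree of spaces $\cC(\mathbf Y)$ of finite asymptotic dimension.

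Every $x\in\Gamma$ lies in $P_v\cap P_w$ for some edge $vw$ of $\cX$, and so lies in $P_{v(W)}$ for some $W\in\mathbf Y$. Send $x$ to a point of $\pi_W(x)\subset\cC(\mathbf Y)$. This point has coarsely the same projections as $x$ to all members of $\mathbf Y$. Comparing the distance formula for $X_i$ with that for $\cC(\mathbf Y)$ \cite[Thm.~4.13]{BBF} shows that $X_i$ embeds quasi-isometrically in the product of $\hG$ and the two quasi-trees of spaces. This proves the claim.

A hyperbolic space of finite asymptotic dimension is quasi-isometric to a finite-dimensional CAT(0) cube complex \cite{Pet}, and any such quasi-isometry is quasimedian. So $\Gamma$ has a quasimedian quasi-isometric embedding in a finite-dimensional CAT(0) cube complex. A coarsely connected coarse median space with such an embedding is itself quasi-isometric to a finite-dimensional CAT(0) cube complex \cite[Prop.~2.12]{HP}.
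\end{proof}

\begin{prop}\label{prop:color}
If $G$ is virtually torsion-free and $\cD$ is admissible, then a finite index subgroup of $\Gamma$ preserves a proper $2$--coloring of $\cX$.
\end{prop}

\begin{proof}
We may assume that $G$ is torsion-free and that $\cD\supseteq\cI(\Gamma)$.

Suppose first that $\Gamma$ is hyperbolic relative to virtually abelian subgroups. There are no singular directions, so each component of $\cX$ is a vertex or an edge. The stabilizer of a flat has the form $\langle a\rangle\rtimes\langle s\rangle$, with $a\in G$, and its abelian subgroup $\langle a,s^2\rangle$ fixes every direction in the flat. So, after passing to a power, no element reverses an edge of $\cX$, and there is an invariant coloring.

In general, follow the induction in Proposition \ref{prop:good}. Each peripheral subgroup or piece $\Gamma_p$ either is of the kind just treated, or has fibre a free factor of $G$. In the second case, by induction, a finite index subgroup $\Gamma_p'\le\Gamma_p$ preserves a coloring of $\cD_p$. Since $G_p$ is a retract of $G$, there is a characteristic finite index subgroup $G'\le G$ with $G'\cap G_p\le\Gamma_p'$. For $s\in\Gamma_p'-G$, the finite index subgroup $G'\langle s\rangle$ meets $\Gamma_p$ inside $\Gamma'_p$.

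So there is a finite index normal subgroup $\Gamma'\le\Gamma$ for which colorings of all the sets $\cD_p$ can be chosen $\Gamma'$--equivariantly. Give loxodromic directions the color $0$. In the relatively hyperbolic case we are done. In the case of a splitting $T$, extend the coloring of $\cD_p$ by $0$ to the other neighbors of $p$. Since $T$ is a tree, exactly two colorings of the direction vertices agree, around each piece, with the chosen coloring or its opposite. A subgroup of index at most $2$ in $\Gamma'$ preserves both.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:color}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\Gamma$ is unbranched. It is good, by Proposition \ref{prop:good}. The stabilizer of a flat acts on it through a finite group that preserves $\chi$, and so, by averaging, fixes a direction in it. Choose such a direction, equivariantly, in each flat containing no singular direction. By Lemma \ref{lem:basic}(3), it lies in no other flat. Let $\cD$ consist of these directions, the singular directions, and $\cI(\Gamma)$. Since $\Gamma$ is unbranched, $\cD$ is admissible, and hence tame.

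Propositions \ref{prop:hhg} and \ref{prop:cubes} now give (II), (III) and the final assertion. Each of (II) and (III) implies (IV), which implies (V). Proposition \ref{prop:nomedian} shows that (V) implies (VI), and Lemma \ref{lem:rbf} shows that (VI) implies (I).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:color}]
Let $\Gamma$ be unbranched, with $G$ virtually torsion-free. By Proposition \ref{prop:color}, a finite index normal subgroup preserves a proper coloring of $\cX$. Its orbits in $\mathfrak S$ form finitely many pairwise transverse families, permuted by $\Gamma$. So $\Gamma$ is a colorable HHG. The converse is part of Theorem \ref{thm:main}, and the second assertion is Example \ref{exmp:color}.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{exmp}[Twists along a cyclic subgroup]\label{exmp:twist}
Let $H_1,\dots,H_n$ be non-elementary torsion-free hyperbolic groups; they might have property (T), or fail to be residually finite. Let $G$ be their amalgam along a subgroup $\langle a\rangle$ that is maximal cyclic in each. Then $G$ is hyperbolic. Let $\phi$ act on $H_i$ as conjugation by $a^{k_i}$. We claim that $\Gamma$ is an HHG if and only if the $k_i$ take at most two values.

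The element $a^{-k_i}t$ centralizes $H_i$ and lies in $\langle a,t\rangle$, so three values make $\Gamma$ branched. With one value, $\Gamma\cong G\times\Z$. With two values, $\Gamma$ is an acylindrical amalgam $(H\times\Z)*_{\Z^2}(H'\times\Z)$, in which two adjacent edges of the Bass--Serre tree have cyclic common stabilizer. The singular directions are those of the centers of the vertex groups. A flat containing three of them would fix two adjacent edges, so $\Gamma$ is unbranched.
\end{exmp}

\begin{exmp}[Unbranched but not virtually colorable]\label{exmp:color}
By \cite{OAI}, some torsion-free hyperbolic group has an element $g\ne1$ lying in every finite index subgroup. For large $n$, killing $g^{2n}$ gives a hyperbolic group $K$ in which $g$ has order $2n$ \cite{Osi07}. The involution $\sigma=g^n$ lies in every finite index subgroup of $K$.

Let $H=\langle a,b\rangle$ be free, and let $D=\langle a,\sigma\rangle$ be infinite dihedral, with $\sigma a\sigma=a^{-1}$. Let $\Gamma_1=(H*_{\langle a\rangle}D)\rtimes\langle t\rangle$, where $t$ centralizes $D$ and acts on $H$ as conjugation by $a$. A subgroup of index $2$ is as in Example \ref{exmp:twist}, with two factors, so $\Gamma_1$ is unbranched. The element $z=a^{-1}t$ centralizes $H$, and $\sigma z\sigma=a^2z$.

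Let $\Lambda$ be the fundamental group of a closed fibred hyperbolic $3$--manifold, and choose non-conjugate $r,s\in\Lambda$ with $\chi(r)=\chi(s)=1$. Identifying $t$ with $s$, form
\[\Gamma=\Gamma_1*_{\langle\sigma\rangle\times\langle s\rangle}\bigl(\langle\sigma\rangle\times\Lambda\bigr)*_{\langle\sigma\rangle\times\langle r\rangle}\bigl(K\times\langle r\rangle\bigr).\]
The map $\chi$ extends to $\Gamma$. Its kernel is an amalgam of three hyperbolic groups over $\langle\sigma\rangle$, so $\Gamma$ is a mapping torus. The middle vertex group is hyperbolic relative to its two edge groups. By Theorem \ref{thm:BW}, $\Gamma$ is hyperbolic relative to $\Gamma_1$ and $K\times\Z$. Both are unbranched, and hence so is $\Gamma$.

Suppose that a finite index subgroup $\Gamma'$ is a colorable HHG. We may assume that it preserves each color, and it still contains $\sigma$. We use the following facts from \cite[\S6]{DHS} and its correction. For $y$ of infinite order, the domains to which $\langle y\rangle$ has unbounded projection form a finite nonempty set $\BIG(y)$. A power of $y$ acts loxodromically on each of them, and the projections of $\langle y\rangle$ to all other domains are uniformly bounded.

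For suitable $m$, the elements $y=z^m$, $y'=\sigma y\sigma$ and $c=b^m$ lie in $\Gamma'$. Since $y$ commutes with $y'$ and $c$, we may assume that all three fix each domain in $\BIG(y)$, and that $y,y'$ fix each domain in $\BIG(y')$.

Let $U\in\BIG(y)$, so that $\sigma U\in\BIG(y')$. If $U$ and $\sigma U$ were transverse, then $y$ would preserve the bounded set $\rho^{\sigma U}_U$, which is impossible. They have the same color, so $\sigma U=U$. Hence $\BIG(y')=\BIG(y)$.

For $U\in\BIG(y)$, the sets $\pi_U(y'^k)$ lie near the quasi-axis of $y$, and $c$ moves points near this axis by a bounded amount. For all other domains, the projections of $\langle y'\rangle$ and $c\langle y'\rangle$ are uniformly bounded. By the uniqueness axiom, $d(y'^k,cy'^k)$ is bounded independently of $k$. But the elements
\[y'^{-k}cy'^k=a^{-2mk}b^ma^{2mk}\]
are all distinct. This is a contradiction.
\end{exmp}

\end{document}
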